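\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\da}{\mathfrak{a}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ps}{p_{\rm s}(a)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The sharp scattering threshold for damped NLS]{The sharp scattering threshold for the mass-subcritical NLS equation with polynomially decaying damping}
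\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the focusing mass-subcritical nonlinear Schr\"odinger equation on $\R^N$, $N\ge1$, with damping coefficient $a(1+t)^{-\theta}$, $a>0$. We prove that all $H^1$ solutions scatter if and only if either $\theta<1$, or $\theta=1$ and $p\ge1+\frac4{N+4a}$. In all other cases we construct solitary waves of every mass. This proves a conjecture of Hamouda and Majdoub, with a rate of convergence. The endpoint exponent, which their conjecture leaves undecided, lies on the scattering side. To treat it, we show that every $L^2$ solution of the mass-subcritical NLS equation with a repulsive harmonic potential scatters, whatever its size and the sign of the nonlinearity.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

We are concerned with the long-time behaviour of the solutions of
\begin{equation}\label{NLS}
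i\partial_tu+\Delta u+i\,\da(t)u=-|u|^{p-1}u,\qquad u(0)=u_0,\qquad \da(t)=\frac a{(1+t)^\theta},
\end{equation}
on $[0,\infty)\times\R^N$, where $N\ge1$, $a>0$ and $\theta\ge0$. Throughout, $1<p<1+\frac4N$, so that all $H^1$ solutions are global. With $A(t)=\int_0^t\da$ and $h=\e^{-(p-1)A}$, the function $v=\e^Au$ satisfies
\begin{equation}\label{V}
i\partial_tv+\Delta v+h(t)|v|^{p-1}v=0,\qquad v(0)=u_0.
\end{equation}
Our aim is to determine exactly when every solution of \eqref{NLS} is asymptotically linear.

\subsection{Background}
Scattering was proved by Inui \cite{Inui} for constant dampings, and by Hamouda and Majdoub \cite{HM0} when $\inf_{t>0}A(t)/t>0$. Bamri and Tayachi \cite{BT} treated dampings of size $1/t$, for small or suitably oscillating data.

The closest work is that of Hamouda and Majdoub \cite{HM}, who introduced the exponents
\[
p_{\rm ns}(a)=1+\frac2{N+2a}<\ps=1+\frac4{N+4a}.
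\]
By \cite[Theorem 1.3]{HM}, all solutions scatter if $\theta<1$. They also do if $\theta=1$ and $p>\ps$, under the extra condition $a(p-1)>\frac12$ when $N=1$. For $p\le2$, no non-zero solution scatters if $\theta=1$ and $p\le p_{\rm ns}(a)$, or if $\theta>1$ and $p\le1+\frac2N$. For $\theta=1$ and $p<\ps$, approximate solitary waves are given in \cite{HM}, and \cite[Conjecture 7.1]{HM} asserts that exact solutions approach them. At $p=\ps$, the simulations in \cite{HM} show solitary waves that are destroyed or survive for a long time, depending on their mass, and no conjecture is made.

At this endpoint, \cite[Proposition 7.1]{HM} reduces \eqref{NLS} to the focusing NLS equation with a repulsive harmonic potential. Carles \cite{Ca} constructed wave operators for this equation and proved asymptotic completeness in the defocusing case, for data with $u_0\in H^1$ and $xu_0\in L^2$. To our knowledge, scattering for arbitrary data was not known in the focusing mass-subcritical case.

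\subsection{Notation, setting and basic definitions}
We write $\|\cdot\|_q$ for the norm of $L^q(\R^N)$ and $(\cdot,\cdot)$ for the $L^2$ scalar product, and we set
\[
f(z)=|z|^{p-1}z,\quad r=p+1,\quad r'=\frac rp,\quad \sigma=\frac{N(p-1)}2\in(0,2),\quad E(\varphi)=\|\nabla\varphi\|_2^2-\frac2r\|\varphi\|_r^r.
\]
A \emph{solution} is a function in $C(I;L^2)\cap L^r_{\rm loc}(I;L^r)$, for a time interval $I$, which satisfies the Duhamel formula. Since $H^1\subset L^r$, this includes the usual $H^1$ solutions. For $\omega>0$, $R_\omega$ is the positive radial $H^1$ solution of $-\Delta R+\omega R=R^p$. Radial means even if $N=1$.

\begin{definition}
The solution $u$ of \eqref{NLS}, or $v$ of \eqref{V}, \emph{scatters} in $H^1$ (resp.\ $L^2$) if $\e^{-it\Delta}v(t)$ converges in $H^1$ (resp.\ $L^2$) as $t\to\infty$.
\end{definition}

\subsection{Main results}

\subsubsection*{The threshold}

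\begin{theorem}[Sharp threshold]\label{thm:main}
Let $N\ge1$, $1<p<1+\frac4N$, $a>0$ and $\theta\ge0$. Every $H^1$ solution of \eqref{NLS} scatters in $H^1$ if and only if
\begin{equation}\label{cond}
\theta<1,\qquad\text{or}\qquad\theta=1\ \text{ and }\ p\ge1+\frac4{N+4a}.
\end{equation}
If \eqref{cond} fails, then for each $m>0$ there is a radial $u_0\in H^1$ with $\|u_0\|_2=m$ whose solution does not scatter in $L^2$. Moreover, $\|u_0\|_{H^1}\to0$ as $m\to0$.
\end{theorem}

\begin{remark}
(i) The last assertion gives a negative answer to the question in \cite[Section 7.5]{HM} on scattering for small unweighted $H^1$ data below $\ps$.

(ii) The existence of \emph{some} non-zero scattering solution is a different question, which we do not address. In particular, we do not remove the restriction $p\le2$ from \cite[Theorem 1.3(iii)]{HM}, which matters only when $N=1$.
\end{remark}

\subsubsection*{Scattering up to the endpoint}
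The sufficiency of \eqref{cond} depends only on the size of $h$.

\begin{theorem}[Endpoint scattering criterion]\label{thm:crit}
Let $h$ be real-valued and measurable, with
\begin{equation}\label{hdecay}
\sup_{t\ge0}\,(1+t)^{1-\frac\sigma2}|h(t)|<\infty.
\end{equation}
For every $u_0\in L^2$, \eqref{V} has a unique global solution, and it scatters in $L^2$. If $u_0\in H^1$, then $v\in C([0,\infty);H^1)$ and $v$ scatters in $H^1$.
\end{theorem}

We deduce this from a result on the equation
\begin{equation}\label{Z}
i\partial_\tau Z+\Delta Z+|y|^2Z+g(\tau)f(Z)=0,\qquad Z(0)=\phi,\qquad(\tau,y)\in\R\times\R^N,
\end{equation}
whose linear group is denoted by $U(\tau)=\e^{i\tau(\Delta+|y|^2)}$.

\begin{theorem}[Repulsive harmonic potential]\label{thm:rep}
Let $g\in L^\infty(\R;\R)$ and $\phi\in L^2$. The solution of \eqref{Z} is global, and $\|Z\|_{L^r(\R^{1+N})}$ is bounded in terms of $N$, $p$, $\|g\|_{L^\infty}$ and $\|\phi\|_2$. The limits of $U(-\tau)Z(\tau)$ as $\tau\to\pm\infty$ exist in $L^2$.
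\end{theorem}

\begin{remark}
For $N\ge2$, the criterion of \cite{HM} requires $h\in L^{2/(2-\sigma)}(0,\infty)$. For monotone $h$, \eqref{hdecay} is the corresponding weak-type condition, with no smallness. It holds for every damping such that $A(t)\ge(\frac1{p-1}-\frac N4)\log(1+t)-C$.
\end{remark}

\subsubsection*{Solitary waves}
For $h=\e^{-(p-1)A}$, set
\begin{equation}\label{lambda}
\lambda(t)=h(t)^{\frac1{2-\sigma}},\qquad\tau(t)=\int_0^t\lambda(s)^2\dd s.
\end{equation}
If $\theta=1$, then $\lambda=(1+t)^{-\beta}$ with $\beta=\frac{a(p-1)}{2-\sigma}$, and $p<\ps$ means $\beta<\frac12$.

\begin{theorem}[Adiabatic solitary waves]\label{thm:sol}
Assume that $\theta>1$, or that $\theta=1$ and $p<\ps$. For each $\omega>0$ there is a radial $u_0\in H^1$, with $\|u_0\|_2=\|R_\omega\|_2$ and $E(u_0)<0$, such that
\begin{equation}\label{conv}
\big\|\lambda(t)^{-\frac N2}v\big(t,\cdot/\lambda(t)\big)-\e^{i\omega\tau(t)}R_\omega\big\|_{H^1}\le\frac C{1+\tau(t)},\qquad t\ge0.
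\end{equation}
In particular, for $\theta=1$,
\begin{equation}\label{conj}
\|v(t)-v_{\rm app}(t)\|_2\le C(1+t)^{-(1-2\beta)},\qquad v_{\rm app}=\lambda^{\frac N2}\e^{i\omega\tau}\e^{\frac{i\beta|x|^2}{4(1+t)}}R_\omega(\lambda x).
\end{equation}
\end{theorem}

\begin{remark}
Conjecture 7.1 of \cite{HM} is the statement $\inf_\gamma\|v(t)-\e^{i\gamma}v_{\rm app}(t)\|_2\to0$. Estimate \eqref{conj} proves it, with a rate and without the phase $\gamma$. Bound states spreading like $t^\beta$, $\beta<\frac12$, were constructed by Soffer and Wu \cite{SW} for self-similar \emph{linear} potentials in dimension $N\ge3$.
\end{remark}

\subsection{Main ideas and comparison with the literature}
Theorem \ref{thm:rep} is proved by the concentration-compactness method of Kenig and Merle \cite{KM}, in the $L^2$ form of Tao, Visan and Zhang \cite{TVZ}. A minimal counterexample is compact modulo translations in phase space. The classical flow is hyperbolic, so a single symmetry removes these translations.

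The main step is to exclude compact solutions of arbitrary size. We compute the part of $Z$ moving to the right from the future, and the part moving to the left from the past. In the resulting formula, the weight $\e^{\nu y_1}$ at time $\tau$ is controlled by the weaker weight $\e^{\nu y_1/\cosh2s}$ at time $\tau+s$. This gain replaces smallness, and it bounds $\e^{\nu y_1}Z$ uniformly in $\nu$. Splitting frequencies by sign to propagate exponential weights is an idea of Kenig, Ponce and Vega \cite{KPV}; see also \cite{IK,EKPV}. Proving first exponential decay and then vanishing is familiar from Froese and Herbst \cite{FH}.

For Theorem \ref{thm:sol}, we solve backwards from large times and pass to a limit, following Merle \cite{Me}. The uniform estimate comes from a mixed energy--Morawetz functional of the type introduced by Rapha\"el and Szeftel \cite{RS}; see also \cite{LMR}. Table \ref{tab} lists the cases settled here.

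\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Range & Status in \cite{HM} & This paper\\\hline
$\theta=1$, $p>\ps$, $N=1$ & all scatter if $a(p-1)>\frac12$ & all scatter\\\hline
$\theta=1$, $p=\ps$ & open & all scatter\\\hline
$\theta=1$, $p<\ps$ & solitary waves conjectured & solitary waves of every mass\\\hline
$\theta>1$, $p>1+\frac2N$ & open & solitary waves of every mass\\\hline
\end{tabular}
\caption{Comparison with \cite{HM} in the mass-subcritical range.}\label{tab}
\end{table}

\subsection{Organisation of the paper}
Section \ref{S2} contains the linear and perturbative theory of \eqref{Z}, and Section \ref{S3} the Liouville theorem. Theorems \ref{thm:crit} and \ref{thm:rep} are proved in Section \ref{S4}, Theorem \ref{thm:sol} in Section \ref{S5}, and Theorem \ref{thm:main} in Section \ref{S6}.

\section{Preliminaries}\label{S2}

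\subsection{The linear flow}
Let $c=c(\tau)=\cosh2\tau$ and $\mu=\mu(\tau)=\frac12\tanh2\tau$. Mehler's formula (see \cite{Ca}) can be written as
\begin{equation}\label{Mehler}
U(\tau)\phi(y)=c^{-\frac N2}\e^{i\mu|y|^2}(\e^{i\mu\Delta}\phi)(y/c).
\end{equation}
Inverting it, we get
\begin{equation}\label{inv}
U(-\tau)=\e^{-i\mu\Delta}B_\tau,\qquad B_\tau F(x)=c^{\frac N2}\e^{-i\mu c^2|x|^2}F(cx).
\end{equation}
Since $\|B_\tau F\|_{r'}=c^{-\sigma/r}\|F\|_{r'}$ and $\|\e^{i\mu\Delta}\|_{L^{r'}\to L^r}\le(4\pi|\mu|)^{-\sigma/r}$, we have
\begin{equation}\label{disp}
\|U(\tau)F\|_r\le k(\tau)\|F\|_{r'},\qquad k(\tau)=|\sinh2\tau|^{-\sigma/r}.
\end{equation}
Because $\sigma<2$, the kernel $k$ belongs to $L^{r/2}(\R)$.

For an interval $I$, let $\|\cdot\|_I$ and $\|\cdot\|_I'$ be the norms of $L^r(I\times\R^N)$ and $L^{r'}(I\times\R^N)$, so that $\|f(Z)\|_I'=\|Z\|_I^p$. Let $GF(\tau)=\int_0^\tau U(\tau-s)F(s)\dd s$. Young's inequality and the $TT^*$ argument give, for $I\ni0$,
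\begin{equation}\label{Str}
\|GF\|_I\le\|k\|_{L^{r/2}(-|I|,|I|)}\|F\|_I',\quad\|U(\cdot)\phi\|_\R\le C\|\phi\|_2,\quad\Big\|\int_IU(-s)F(s)\dd s\Big\|_2\le C\|F\|_I'.
\end{equation}
We also use a localised form of Young's inequality. Let $I_j=[j,j+1]$ for $j\in\mathbb Z$. For $k_1,\varphi\ge0$,
\begin{equation}\label{Young}
\|k_1*\varphi\|_{L^r(I_j)}\le\sum_{l}\|k_1\|_{L^{r/2}(j-l-1,j-l+1)}\|\varphi\|_{L^{r'}(I_l)}.
\end{equation}
We set $\kappa(k_1)=\sum_j\|k_1\|_{L^{r/2}(j-1,j+1)}$. Note that $\kappa(k)<\infty$.

For $z=(y_0,\eta)\in\R^{2N}$, let $T_z\phi(y)=\e^{i\eta\cdot(y-y_0/2)}\phi(y-y_0)$. These unitary operators commute with $f$ and satisfy $T_z^{-1}=T_{-z}$. Moreover, $T_zT_{z'}=T_{z+z'}$ up to a phase, and $T_z\to0$ weakly as $|z|\to\infty$. Write $z^\pm=y_0\pm\eta$, and define the linear map $\Theta(\tau)$ by $(\Theta(\tau)z)^\pm=\e^{\pm2\tau}z^\pm$. This is the flow of $\dot y_0=2\eta$, $\dot\eta=2y_0$, and direct differentiation shows that
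\begin{equation}\label{Gal}
U(\tau)T_z=T_{\Theta(\tau)z}U(\tau).
\end{equation}

\subsection{Local theory and stability}
Multiplying $Z$ by a constant, we may assume that $g$ lies in the closed unit ball $\cB$ of $L^\infty(\R;\R)$. We give $\cB$ the weak-$*$ topology, in which it is compact and metrisable.

By \eqref{Str}, the equation $Z=U(\cdot)\phi+iG(gf(Z))$ is uniquely solvable by contraction in $L^r(I\times\R^N)$, with $|I|$ depending only on $\|\phi\|_2$. For $Z=U(\cdot)\phi+iGF$ one has $\|Z(\tau)\|_2^2=\|\phi\|_2^2-2\im\int_0^\tau(F,Z)\dd s$, first for $F\in C_c^\infty$ and then by density. Hence the mass is conserved. The solution, denoted by $Z[\phi,g]$, is therefore global, and
\begin{equation}\label{unit}
\sup_j\|Z[\phi,g]\|_{I_j}\le C(\|\phi\|_2),
\end{equation}
with $C(\cdot)$ nondecreasing. By \eqref{Gal}, $Z[T_z\phi,g](\tau)=T_{\Theta(\tau)z}Z[\phi,g](\tau)$. Thus $T_z$ preserves all the norms $\|Z\|_I$.

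\begin{lemma}\label{lem:stab}
Let $I\ni0$, $g_n\in\cB$ and $\phi_n\in L^2$. Suppose that $\widetilde Z_n=U(\cdot)\phi_n+iG(g_nf(\widetilde Z_n))+e_n$ on $I$, with $\|\widetilde Z_n\|_I$ bounded and $\|e_n\|_I\to0$. Then $\|Z[\phi_n,g_n]-\widetilde Z_n\|_I\to0$.
\end{lemma}

\begin{proof}
We treat positive times; negative times are similar. The function $X(T)=\|Z[\phi_n,g_n]-\widetilde Z_n\|_{[0,T]}$ is continuous. Divide $I\cap[0,\infty)$ into a number of intervals $[T_{j-1},T_j]$ independent of $n$, on each of which $\widetilde Z_n$ has small norm. By \eqref{Str} and the inequality $|f(z+w)-f(z)|\le C(|z|^{p-1}+|w|^{p-1})|w|$,
\[
X(T)\le\|e_n\|_I+CX(T_{j-1})+\tfrac12X(T)+CX(T)^p,\qquad T\in[T_{j-1},T_j].
\]
By continuity and induction on $j$, $X(T_j)\to0$ as $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $g_n\to g$ in $\cB$.

(i) If $\|F\|_I'<\infty$ and $I\ni0$, then $\|G((g_n-g)F)\|_I\to0$.

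(ii) Let $\phi_n\to\phi$ in $L^2$, $Z_n=Z[\phi_n,g_n]$ and $Z=Z[\phi,g]$. Then $\|Z_n-Z\|_I\to0$ for each $I\ni0$ with $\|Z\|_I<\infty$. Moreover, $Z_n(\tau_n)\to Z(\tau)$ in $L^2$ if $\tau_n\to\tau$.
\end{lemma}

\begin{proof}
(i) Extend $F$ by zero. The function $k*\|F(\cdot)\|_{r'}$ belongs to $L^r(\R)$. At each $\tau$ where it is finite, $s\mapsto U(\tau-s)F(s)$ is Bochner integrable in $L^r$. Approximating this map by step functions, we get $\|G((g_n-g)F)(\tau)\|_r\to0$. Dominated convergence concludes.

(ii) The first claim follows from (i) and Lemma \ref{lem:stab} with $\widetilde Z_n=Z$. It implies that $g_nf(Z_n)\rightharpoonup gf(Z)$ in $L^{r'}$ on bounded time intervals. By the Duhamel formula, $Z_n(\tau_n)\rightharpoonup Z(\tau)$ in $L^2$. The norms converge by conservation of mass.
\end{proof}

\begin{lemma}\label{lem:small}
There is $\varepsilon_0=\varepsilon_0(N,p)>0$ with the following property. Let $Z=Z[\phi,g]$, and let the interval $I$ be a union of intervals $I_j$ with $\|Z\|_{I_j}\le\varepsilon_0$. Then $\|Z\|_I\le C\|\phi\|_2$.
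\end{lemma}

\begin{proof}
We may assume that $I$ is bounded and, after a translation, that it starts at $0$. Apply \eqref{disp} and \eqref{Young} to the Duhamel formula and take the $\ell^r$ norm in $j$. This gives $\|Z\|_I\le C\|\phi\|_2+\kappa(k)\varepsilon_0^{p-1}\|Z\|_I$. Choose $\kappa(k)\varepsilon_0^{p-1}=\frac12$.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lem:weak}
If $\psi_n\rightharpoonup0$ in $L^2$ and $g_n\in\cB$, then $W_n=Z[\psi_n,g_n]\to0$ in $L^r_{\rm loc}(\R^{1+N})$.
\end{lemma}

\begin{proof}
Let $\Omega\subset I\times\R^N$ be compact, with $I\ni0$ bounded. Free solutions with bounded $L^2$ data are bounded in $L^2_{\rm loc}(\R;H^{1/2}_{\rm loc})$ by local smoothing \cite{CS}, and their time derivatives are bounded in $H^{-2}$. They are therefore precompact in $L^2_{\rm loc}(\R^{1+N})$. They are also bounded in $L^{2+4/N}(\R^{1+N})$, and $2<r<2+\frac4N$. By interpolation and \eqref{Mehler}, the map $\phi\mapsto U(\cdot)\phi$ is compact from $L^2$ to $L^r(\Omega)$.

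In the definition of $G$, replace the upper limit $\tau$ by a nearest point of $\epsilon\mathbb Z$ between $0$ and $\tau$. By the above and \eqref{Str}, the new operator is compact from $L^{r'}(I\times\R^N)$ to $L^r(\Omega)$. It differs from $G$ by at most $\|k\|_{L^{r/2}(-\epsilon,\epsilon)}$ in norm, so $G$ is compact too.

By \eqref{unit}, any subsequence has a further subsequence along which $g_nf(W_n)\rightharpoonup F$ in $L^{r'}$ on bounded time intervals. Then $W_n\to W=iGF$ in $L^r_{\rm loc}(\R^{1+N})$, and hence $|F|\le|W|^p$. So the continuous function $X(T)=\|W\|_{[-T,T]}$ satisfies $X\le CX^p$ and $X(0)=0$. It follows that $W=0$.
\end{proof}

We use the linear profile decomposition of \cite{MV,CK,BV}; see \cite[Section 4]{TVZ}. Let $D_\ell\phi=\ell^{-N/2}\phi(\cdot/\ell)$, and let $(\phi_n)$ be bounded in $L^2$. Along a subsequence, there are $\phi^j\in L^2$ and operators $S_n^j=T_{z_n^j}D_{\ell_n^j}\e^{it_n^j\Delta}$ such that $(S_n^j)^{-1}\phi_n\rightharpoonup\phi^j$ for each $j$, and the remainders $w_n^J=\phi_n-\sum_{j\le J}S_n^j\phi^j$ satisfy
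\[
\limsup_n\|w_n^J\|_2\le\limsup_n\|\phi_n\|_2,\qquad\lim_{J\to\infty}\limsup_n\|\e^{it\Delta}w_n^J\|_{L^{2+4/N}(\R^{1+N})}=0.
\]

\begin{lemma}\label{lem:inverse}
Let $(\phi_n)$ be bounded in $L^2$, with $\liminf_n\|U(\cdot)\phi_n\|_{I_0}>0$. There are $z_n\in\R^{2N}$ such that a subsequence of $T_{z_n}\phi_n$ has a non-zero weak limit.
\end{lemma}

\begin{proof}
By \eqref{Mehler}, $\liminf_n\|\e^{it\Delta}\phi_n\|_{I_0}>0$. The remainders are negligible in this norm, by interpolation between $L^2$ and $L^{2+4/N}$ on $I_0\times\R^N$. Hence, for some $j$ and along a subsequence, $\|\e^{it\Delta}S_n^j\phi^j\|_{I_0}$ is bounded below. In particular, $\phi^j\ne0$. Drop the index $j$ from the parameters. By \eqref{Mehler} or the Strichartz estimate, the lower bound persists when $\phi^j$ is replaced by a nearby Schwartz function $\varphi$. Galilean invariance, scaling and dispersion give
\[
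\|\e^{it\Delta}S_n\varphi\|_{I_0}^r\le C\ell_n^{2-\sigma}\int_{t_n}^{t_n+\ell_n^{-2}}(1+|t|)^{-\sigma}\dd t.
\]
Since $0<\sigma<2$, the right-hand side tends to $0$ if $\ell_n\to0$ or $\ell_n\to\infty$. It also does if $\ell_n\to\ell\in(0,\infty)$ and $|t_n|\to\infty$. We may thus assume that $\ell_n\to\ell\in(0,\infty)$ and $t_n\to t_*\in\R$. Then $T_{-z_n^j}\phi_n\rightharpoonup D_\ell\e^{it_*\Delta}\phi^j\ne0$.
\end{proof}

\section{A Liouville theorem}\label{S3}

\begin{proposition}\label{prop:Liou}
Let $g\in\cB$ and $Z=Z[\phi,g]$. If $\{Z(\tau):\tau\in\R\}$ is precompact in $L^2$, then $Z=0$.
\end{proposition}

The proof uses entire approximations of the projections onto $\{\pm\xi_1>0\}$. The entire function $\chi(\zeta)=\pi^{-1/2}\int_{-\infty}^\zeta\e^{-t^2}\dd t$ satisfies
\begin{equation}\label{chi}
\chi(\zeta)+\chi(-\zeta)=1,\qquad|\chi(\zeta)|\le\e^{(\im\zeta)^2}\chi(\re\zeta).
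\end{equation}
For $\nu\ge1$, let $\Pi^\pm$ be the Fourier multiplier with symbol $\chi(\pm\nu(\xi_1-i\nu))$. Then $\Pi^++\Pi^-={\rm Id}$.

\begin{lemma}\label{lem:weight}
The operators $\Pi^\pm$ are bounded on $L^r$. Let $w_n=\min(\e^{\nu y_1},n)$. For $\pm s>0$ and $F\in L^{r'}$,
\begin{align}
\|\e^{\nu y_1}\Pi^\pm U(-s)F\|_r&\le C_0k(s)\|\e^{\nu y_1/c(s)}F\|_{r'},\label{W1}\\
\|w_n\Pi^\pm U(-s)F\|_r&\le C_\nu k(s)\|(1+w_n)F\|_{r'}.\label{W2}
\end{align}
Here $C_0$ is independent of $\nu$, and $C_\nu$ is independent of $n$.
\end{lemma}

\begin{proof}
Let $b\in C^1(\R)$ with $b'\in L^1$. Then $b=b(-\infty)+\int b'(\eta)\mathbf 1_{(\eta,\infty)}\dd\eta$. By M.~Riesz's theorem on the Hilbert transform, the multiplier $b(\xi_1)$ has norm at most $C(|b(-\infty)|+\|b'\|_{L^1})$ on $L^r$. This applies to $\Pi^\pm$, so that
\begin{equation}\label{W0}
\|\Pi^\pm U(-s)F\|_r\le C_\nu k(s)\|F\|_{r'}.
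\end{equation}

Let $s>0$, so that $\mu=\mu(s)\in(0,\frac12)$. The symbol of $\Pi^+\e^{-i\mu\Delta}$ is $\chi(\nu(\xi_1-i\nu))\e^{i\mu|\xi|^2}$, which is entire in $\xi_1$. When $\xi_1$ is replaced by $\xi_1+i\eta$, $0\le\eta\le\nu$, its modulus is at most $\e^{\nu^4}\chi(\nu\xi_1)\e^{-2\mu\eta\xi_1}$ by \eqref{chi}. This is bounded, because $\mu>0$ and $\chi$ has Gaussian decay at $-\infty$. For $\varphi\in C_c^\infty$, we may therefore shift the contour in the Fourier inversion formula to $\im\xi_1=\nu$. We obtain
\[
\e^{\nu y_1}\Pi^+\e^{-i\mu\Delta}\varphi=\e^{-i\mu\nu^2}\,b(-i\nu\partial_1)\,\e^{-i\mu\Delta}(\e^{\nu y_1}\varphi),\qquad b(\xi)=\chi(\xi)\e^{-2\mu\xi}.
\]
Here $b(-\infty)=0$. An integration by parts gives $\|b'\|_{L^1}\le2\int\chi'(\xi)\e^{-2\mu\xi}\dd\xi=2\e^{\mu^2}$, and this norm is invariant under dilations of $\xi$. Hence
\[
\|\e^{\nu y_1}\Pi^+\e^{-i\mu\Delta}\varphi\|_r\le C\mu^{-\sigma/r}\|\e^{\nu y_1}\varphi\|_{r'},
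\]
with $C$ independent of $\nu$ and $\mu$. Take $\varphi=B_sF$, as in \eqref{inv}. Since $\|\e^{\nu y_1}B_sF\|_{r'}=c^{-\sigma/r}\|\e^{\nu y_1/c}F\|_{r'}$, we get \eqref{W1} for $F\in C_c^\infty$. The general case follows by density, \eqref{W0} and Fatou's lemma. For $s<0$ and $\Pi^-$, the argument is the same with $b(\xi)=\chi(-\xi)\e^{2|\mu|\xi}$.

To prove \eqref{W2}, split $F=F_1+F_2$, where $F_1$ is the restriction of $F$ to $\{\e^{\nu y_1}\le n\}$. For $F_1$, use $w_n\le\e^{\nu y_1}$ and \eqref{W1}, noting that $\e^{\nu y_1/c}\le1+w_n$ on this set. For $F_2$, use $w_n\le n$ and \eqref{W0}, noting that $n=w_n$ on its support.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Liou}]
Let $F=gf(Z)$, and write $\|\cdot\|_*=\sup_j\|\cdot\|_{I_j}$ and $\|\cdot\|_*'=\sup_j\|\cdot\|_{I_j}'$. By \eqref{unit}, $\|Z\|_*<\infty$.

\emph{Step 1: a two-sided Duhamel formula.} We have
\[
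Z(\tau)=U(-T)Z(\tau+T)-i\int_0^TU(-s)F(\tau+s)\dd s.
\]
By \eqref{disp} and density, $U(-T)\to0$ weakly on $L^2$ as $T\to\pm\infty$. As the orbit is precompact, the first term tends weakly to $0$. By \eqref{Young}, $\int_\R k(s)\|F(\tau+s)\|_{r'}\dd s$ is finite for almost every $\tau$. For such $\tau$, the limits $T\to+\infty$ and $T\to-\infty$ give two expressions for $Z(\tau)$ as convergent integrals in $L^r$. Applying $\Pi^+$ to the first and $\Pi^-$ to the second, we find
\begin{equation}\label{two}
Z(\tau)=-i\int_0^\infty\Pi^+U(-s)F(\tau+s)\dd s+i\int_{-\infty}^0\Pi^-U(-s)F(\tau+s)\dd s.
\end{equation}

\emph{Step 2: exponential decay.} By Lemma \ref{lem:cont}(ii) and the compactness of $\cB$, the family $\{Z(j+\cdot)\}_{j\in\mathbb Z}$ is precompact in $L^r(I_0\times\R^N)$. Thus $\|\mathbf 1_{\{y_1>\rho\}}Z\|_*\to0$ as $\rho\to\infty$. From \eqref{two}, \eqref{W2}, \eqref{Young} and H\"older's inequality,
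\[
\|w_nZ\|_*\le C_\nu\|(1+w_n)F\|_*'\le C_\nu(1+\e^{\nu\rho})\|Z\|_*^p+C_\nu\|\mathbf 1_{\{y_1>\rho\}}Z\|_*^{p-1}\|w_nZ\|_*.
\]
The left-hand side is finite, since $w_n$ is bounded. Choose $\rho$, independently of $n$, so as to absorb the last term. Letting $n\to\infty$, we obtain $M_\nu:=\|\e^{\nu y_1}Z\|_*<\infty$ for each $\nu\ge1$.

\emph{Step 3: a bound independent of $\nu$.} Let $H=\|Z\|_*^{p-1}$, so that $\|\e^{\nu y_1}F\|_*'\le HM_\nu$. Choose $s_0,\epsilon>0$ such that
\[
C_0H\,\kappa(k\mathbf 1_{[-s_0,s_0]})\le\tfrac14,\qquad C_0H\,\kappa(k)\,\epsilon\le\tfrac14.
\]
Since $c(s_0)>1$, there is $C_1\ge1$ such that, for all $X\ge0$,
\[
X^{1/c(s)}\le X+C_1\quad(|s|\le s_0),\qquad X^{1/c(s)}\le\epsilon X+C_1\quad(|s|\ge s_0).
\]
We use this with $X=\e^{\nu y_1}$ on the right-hand side of \eqref{W1}. Then \eqref{two} and \eqref{Young} give
\[
M_\nu\le\tfrac12M_\nu+C_0C_1\kappa(k)\|Z\|_*^p.
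\]
None of the constants depends on $\nu$, so $M_\nu$ stays bounded as $\nu\to\infty$. Hence $Z=0$ for $y_1>0$. The same conclusion applies to the solution $Z(\tau,-y)$, and thus $Z=0$.
\end{proof}

\section{Proof of the scattering criterion}\label{S4}

\subsection{Proof of Theorem \ref{thm:rep}}
Let
\[
L(m)=\sup\{\|Z[\phi,g]\|_\R:\ \|\phi\|_2\le m,\ g\in\cB\},\qquad m_c=\sup\{m:L(m)<\infty\}.
\]
It suffices to show that $m_c=\infty$. Indeed, the limits of $U(-\tau)Z(\tau)$ then exist by the last estimate in \eqref{Str}. Assume that $m_c<\infty$.

Call an integer $j$ \emph{active} for $Z$ if $\|Z\|_{I_j}>\varepsilon_0$. Let $I$ be $\R$ or a half-line with integer endpoint. By Lemma \ref{lem:small} and \eqref{unit},
\begin{equation}\label{count}
\|Z\|_I\le C(\|\phi\|_2)\big(1+\#\{j\text{ active}:I_j\subset I\}\big).
\end{equation}

\begin{lemma}\label{lem:PS}
Let $Z_n=Z[\phi_n,g_n]$, with $\limsup_n\|\phi_n\|_2\le m_c$ and $\|Z_n\|_\R\to\infty$ (infinite values are allowed). Assume that $0$ is active for each $Z_n$. Then there are $z_n$ such that a subsequence of $T_{z_n}\phi_n$ converges in $L^2$ to a non-zero limit.
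\end{lemma}

\begin{proof}
Lemma \ref{lem:stab} with $\widetilde Z_n=0$ shows that $\liminf_n\|U(\cdot)\phi_n\|_{I_0}>0$. By Lemma \ref{lem:inverse}, after replacing $\phi_n$ by $T_{z_n}\phi_n$ and extracting, we have $\phi_n\rightharpoonup\phi\ne0$ and $g_n\to g$ in $\cB$. Then
\[
\limsup_n\|\phi_n-\phi\|_2^2\le m_c^2-\|\phi\|_2^2.
\]
If $\|\phi\|_2=m_c$, we are done. Otherwise, $\Phi=Z[\phi,g]$ and, for large $n$, $W_n=Z[\phi_n-\phi,g_n]$ are bounded in $L^r(\R^{1+N})$ by the definition of $m_c$. The sum $\widetilde Z_n=\Phi+W_n$ has the form required in Lemma \ref{lem:stab}, with
\[
e_n=iG\big((g-g_n)f(\Phi)\big)+iG(g_n\mathcal N_n),\qquad\mathcal N_n=f(\Phi)+f(W_n)-f(\Phi+W_n).
\]
The first term tends to $0$ by Lemma \ref{lem:cont}(i). Next, $|\mathcal N_n|\le C(|\Phi||W_n|^{p-1}+|\Phi|^{p-1}|W_n|)$. Outside a large compact set $\Phi$ is small in $L^r$, and on that set $W_n\to0$ in $L^r$ by Lemma \ref{lem:weak}. Hence $\|\mathcal N_n\|_\R'\to0$ and $\|e_n\|_\R\to0$. Lemma \ref{lem:stab} now shows that $\|Z_n\|_\R$ is bounded for large $n$, a contradiction.
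\end{proof}

\emph{Step 1: a minimal solution.} By \eqref{count}, there are solutions $Z_n=Z[\phi_n,g_n]$ with $\|\phi_n\|_2\le m_c+\frac1n$ and at least $2n+1$ active integers. After a time translation, $0$ is active and there are at least $n$ active integers on each side of it. By Lemma \ref{lem:PS}, we may assume that $\phi_n\to\phi\ne0$ in $L^2$ and $g_n\to g$ in $\cB$. By Lemma \ref{lem:cont}(ii), $Z=Z[\phi,g]$ satisfies
\begin{equation}\label{blow}
\|Z\|_{[0,\infty)}=\|Z\|_{(-\infty,0]}=\infty.
\end{equation}
By \eqref{count}, its set $J$ of active integers is unbounded above and below.

Let $\psi_0=\e^{-|y|^2}$. For $j\in J$, choose $z_j$ such that $|(Z(j),T_{z_j}\psi_0)|\ge\frac12\sup_z|(Z(j),T_z\psi_0)|$. We claim that the set $\{T_{-z_j}Z(j):j\in J\}$ has compact closure $\cK_0$. Given $j_n\in J$, Lemma \ref{lem:PS} provides $z_n'$ such that a subsequence of $T_{z_n'}Z(j_n)$ has a non-zero strong limit. The functions $T_z\psi_0$ span a dense subspace, so $|(Z(j_n),T_{z_{j_n}}\psi_0)|$ is bounded below for large $n$. Since $T_z\to0$ weakly at infinity, $z_{j_n}+z_n'$ is bounded. The claim follows.

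\emph{Step 2: the gaps of $J$ are bounded.} Otherwise there are $j_n\in J$ with $J\cap(j_n,j_n+n]=\emptyset$. Along a subsequence, $T_{-z_{j_n}}Z(j_n)\to\phi_*$ in $L^2$ and $g(j_n+\cdot)\to g_*$ in $\cB$. By Lemma \ref{lem:cont}(ii) on bounded intervals, no $j\ge1$ is active for $Z_*=Z[\phi_*,g_*]$. Hence $\|Z_*\|_{[0,\infty)}<\infty$. Lemma \ref{lem:cont}(ii) on $[0,\infty)$ then gives $\|Z\|_{[j_n,\infty)}<\infty$ for large $n$, contrary to \eqref{blow}.

\emph{Step 3: removal of the translations.} Let $n_0$ bound the gaps of $J$. By Lemma \ref{lem:cont}(ii), the set
\[
\cK=\{Z[\varphi,\tilde g](s):\ \varphi\in\cK_0,\ \tilde g\in\cB,\ 0\le s\le n_0\}
\]
is compact, and all its elements have norm $\|\phi\|_2>0$. If $j<j'$ are consecutive in $J$, then
\begin{equation}\label{inK}
T_{-\Theta(\tau-j)z_j}Z(\tau)\in\cK,\qquad j\le\tau\le j'.
\end{equation}
Also $T_{-z_{j'}}Z(j')\in\cK$. As $|z|\to\infty$, $(T_z\varphi,\varphi')\to0$ uniformly for $\varphi,\varphi'\in\cK$. Therefore $|z_{j'}-\Theta(j'-j)z_j|\le C$, which gives
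\[
|\e^{\mp2j'}z_{j'}^\pm-\e^{\mp2j}z_j^\pm|\le C\e^{\mp2j'}.
\]
Summing these inequalities, we see that the limits $\zeta^\pm=\lim_{j\to\pm\infty}\e^{\mp2j}z_j^\pm$ exist and that $|\e^{\mp2j}z_j^\pm-\zeta^\pm|\le C\e^{\mp2j}$ for all $j\in J$. They define $\zeta\in\R^{2N}$ such that $z_j-\Theta(j)\zeta$ is bounded on $J$. By \eqref{inK}, the non-zero solution
\[
Z[T_{-\zeta}\phi,g](\tau)=T_{-\Theta(\tau)\zeta}Z(\tau)
\]
has a precompact orbit. This contradicts Proposition \ref{prop:Liou}, so $m_c=\infty$.\qed

\subsection{Proof of Theorem \ref{thm:crit}}
We use the change of variables of \cite[Proposition 7.1]{HM} with $\beta=\frac12$, normalised as follows:
\[
\ell=2\sqrt{1+t},\qquad\tau=\tfrac14\log(1+t),\qquad\cL_t\varphi(y)=\ell^{\frac N2}\e^{-i|y|^2/2}\varphi(\ell y).
\]
The operator $\cL_t$ is unitary and $\dd t=\ell^2\dd\tau$. A direct computation gives
\[
(i\partial_\tau+\Delta+|y|^2)\cL_tw=\ell^2\cL_t(i\partial_t+\Delta)w,\qquad\text{hence}\qquad\cL_t\e^{it\Delta}=U(\tau)\cL_0.
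\]
Thus $v$ solves \eqref{V} if and only if $Z(\tau)=\cL_tv(t)$ solves \eqref{Z} for $\tau\ge0$ with $g=\ell^{2-\sigma}h$. This coefficient is bounded by \eqref{hdecay}, and we extend it by zero to $\tau<0$. Since $U(-\tau)Z(\tau)=\cL_0\e^{-it\Delta}v(t)$, Theorem \ref{thm:rep} gives the $L^2$ statements and $\|Z\|_{[0,\infty)}<\infty$.

Let $u_0\in H^1$ and $b\in\R^N\setminus\{0\}$. The function $Z^b=\cL_t[v(t,\cdot+b)]$ also solves \eqref{Z}, and $\|Z^b\|_I=\|Z\|_I$ for every $I\subset[0,\infty)$. Hence $Y=(Z^b-Z)/|b|$ satisfies $Y=U(\cdot)Y(0)+iGF$, with
\[
\|Y(0)\|_2\le\|\nabla u_0\|_2,\qquad\|F\|_I'\le C\|Z\|_I^{p-1}\|Y\|_I.
\]
Divide $[0,\infty)$ into finitely many intervals on which $Z$ has small norm. Then \eqref{Str} yields $\|Y\|_{[0,\infty)}\le C$, uniformly in $b$. Consequently,
\[
\|U(-\tau_2)Y(\tau_2)-U(-\tau_1)Y(\tau_1)\|_2\le C\|Z\|_{[\tau_1,\tau_2]}^{p-1}.
\]
The left-hand side is the $L^2$ norm of a difference quotient of $\e^{-it_2\Delta}v(t_2)-\e^{-it_1\Delta}v(t_1)$. Letting $b\to0$, we obtain the same bound for the gradient of this function. This proves continuity and scattering in $H^1$.\qed

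\section{Construction of the solitary waves}\label{S5}

We now prove Theorem \ref{thm:sol}. In this section $\lambda$ and $\tau$ are given by \eqref{lambda}, a prime denotes $\dd/\dd\tau$, and $R=R_\omega$.

\subsection{The rescaled equation}
Let $v$ be an $H^1$ solution of \eqref{V}, and define $V$ by $v(t,x)=\lambda^{N/2}V(\tau,\lambda x)$. Since $h=\lambda^{2-\sigma}$,
\begin{equation}\label{resc}
\partial_\tau V=i\Delta V+if(V)+\varepsilon\Lambda V,\qquad\Lambda=\tfrac N2+y\cdot\nabla,\qquad\varepsilon=-\frac{\partial_t\lambda}{\lambda^3}=\frac{(p-1)\da}{(2-\sigma)\lambda^2}.
\end{equation}
If $\theta=1$, then $\varepsilon=\beta/(1+(1-2\beta)\tau)$ with $\beta<\frac12$. If $\theta>1$, then $\lambda$ is bounded above and below, and $\tau$ is comparable to $t$. In both cases, $\tau(t)\to\infty$ and
\begin{equation}\label{eps}
0\le\varepsilon\le C\tau^{-1},\qquad|\varepsilon'|\le C\tau^{-2},\qquad\tau\ge1.
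\end{equation}

The function $R$ is smooth, it decays exponentially together with its derivatives, and $|\nabla R|\le CR$. Set $d(\varphi)=\min_\gamma\|\varphi-\e^{i\gamma}R\|_{H^1}$. We use the coercivity estimate of Weinstein \cite{We} and Grillakis, Shatah and Strauss \cite{GSS}, whose non-degeneracy hypothesis holds by Kwong \cite{Kw}. It states that there are $c_0,d_0\in(0,1)$ such that
\begin{equation}\label{coer}
E(\varphi)-E(R)\ge c_0\,d(\varphi)^2\quad\text{if $\varphi\in H^1$ is radial, }\|\varphi\|_2=\|R\|_2\text{ and }d(\varphi)\le d_0.
\end{equation}

The Hamiltonian $\mathcal H(t)=\|\nabla v\|_2^2-\frac2rh\|v\|_r^r$ equals $\lambda^2E(V)$, and it satisfies $\partial_t\mathcal H=-\frac2r(\partial_th)\|v\|_r^r\ge0$; see \cite[Proposition 2.2]{HM}. In terms of $V$, this reads
\begin{equation}\label{energy}
E(V)'=2\varepsilon K(V),\qquad K(V)=\|\nabla V\|_2^2-\frac\sigma r\|V\|_r^r.
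\end{equation}

Fix a smooth nonincreasing function $\vartheta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $X_\rho(y)=\vartheta(|y|/\rho)y$, and
\begin{align*}
P_\rho(V)&=\im\int\overline V\,X_\rho\cdot\nabla V,\\
K_\rho(V)&=\int\nabla\overline V\cdot(DX_\rho)\nabla V-\frac14\int(\Delta\dv X_\rho)|V|^2-\frac{p-1}{2r}\int(\dv X_\rho)|V|^r.
\end{align*}
The matrix $DX_\rho$ is symmetric and satisfies $DX_\rho\le{\rm Id}$, with equality for $|y|\le\rho$. Therefore
\begin{equation}\label{KK}
K(V)-K_\rho(V)\ge-C\rho^{-2}\|V\|_{L^2(|y|>\rho)}^2-C\|V\|_{L^r(|y|>\rho)}^r.
\end{equation}
We take $\rho=\sqrt\tau$ and apply the localised virial identity for $H^1$ solutions (see \cite{OT}) to $P_{\rho/\lambda}(v)=P_\rho(V)$. The radius $\rho/\lambda$ has logarithmic derivative $\frac1{2\tau}+\varepsilon=O(\tau^{-1})$, and $|\rho\,\partial_\rho X_\rho|\le C\rho\mathbf 1_{\{|y|\ge\rho\}}$. We get
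\begin{equation}\label{virial}
P_{\sqrt\tau}(V)'=2K_{\sqrt\tau}(V)+O\big(\tau^{-1/2}\|V\|_{H^1(|y|>\sqrt\tau)}^2\big).
\end{equation}

\subsection{Uniform backward estimate}
An $H^1$ solution of \eqref{V} given at a time $T$ extends to $[0,T]$. To see this, apply Theorem \ref{thm:crit} to $\overline{v(T-t)}$, with coefficient $h(T-t)\mathbf 1_{[0,T]}$.

\begin{proposition}\label{prop:back}
There are $B,\tau_0\ge1$ such that, for every $S>\tau_0$, the solution with $V(S)=R$ satisfies $d(V(\tau))\le B/\tau$ on $[\tau_0,S]$.
\end{proposition}

\begin{proof}
This solution is radial and has the mass of $R$. Write $d=d(V(\tau))$ and
\[
\cF(\tau)=E(V)-E(R)-\varepsilon P_{\sqrt\tau}(V),\qquad\text{so that}\quad\cF(S)=0.
\]
Suppose that $d\le d_0$. Write $V=\e^{i\gamma}(R+\eta)$ with $\|\eta\|_{H^1}=d$. Since $R$ is real and decays exponentially, and $|X_\rho|\le\min(|y|,2\rho)$,
\begin{equation}\label{Pb}
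|P_{\sqrt\tau}(V)|\le C(d+\sqrt\tau\,d^2),\qquad\|V\|_{H^1(|y|>\sqrt\tau)}+\|V\|_{L^r(|y|>\sqrt\tau)}\le C(d+\tau^{-2}).
\end{equation}
By \eqref{energy} and \eqref{virial},
\[
\cF'=2\varepsilon\big(K-K_{\sqrt\tau}\big)(V)-\varepsilon'P_{\sqrt\tau}(V)+O\big(\tau^{-3/2}\|V\|^2_{H^1(|y|>\sqrt\tau)}\big).
\]
As $\varepsilon\ge0$, the estimates \eqref{eps}, \eqref{KK} and \eqref{Pb} give
\begin{equation}\label{Fp}
\cF'\ge-C\big(\tau^{-2}d+\tau^{-3/2}d^2+\tau^{-1}d^{p+1}+\tau^{-3}\big).
\end{equation}

Let $B/\tau_0\le d_0$, and assume that $d\le B/\tau$ on $[\tau_1,S]$ for some $\tau_1\ge\tau_0$. Integrate \eqref{Fp} over $[\tau_1,S]$, and use \eqref{coer} and \eqref{Pb} at $\tau_1$. We find
\[
c_0\,d(V(\tau_1))^2\le\cF(\tau_1)+\varepsilon|P_{\sqrt{\tau_1}}(V)|\le C_2\tau_1^{-2}\big(1+B+B^2\tau_0^{-1/2}+B^{p+1}\tau_0^{1-p}\big),
\]
with $C_2$ independent of $B$, $\tau_0$ and $S$. Fix $B$ such that $C_2(B+3)\le c_0B^2/4$. Then take $\tau_0\ge B/d_0$ so large that the last two terms in the bracket are at most $1$. This yields $d(V(\tau_1))\le B/(2\tau_1)$. Since $d$ is continuous and vanishes at $S$, the proposition follows.
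\end{proof}

\subsection{Proof of Theorem \ref{thm:sol}}
\emph{Step 1: passage to the limit.} Let $v_n$ be the solution of Proposition \ref{prop:back} with $S=n$, and let $\tau(t_0)=\tau_0$. On compact subsets of $[t_0,\infty)$, the sequence $v_n$ is bounded in $H^1$ and $\partial_tv_n$ is bounded in $H^{-1}$. By Ascoli's theorem, a subsequence converges in $L^2_{\rm loc}$, locally uniformly in time, and weakly in $H^1$ at each time. The limit $v\in L^\infty_{\rm loc}([t_0,\infty);H^1)$ is radial and satisfies the Duhamel formula. By uniqueness, it is the $H^1$ solution with value $v(t_0)$ at $t_0$, and we extend it to $t=0$. By weak lower semicontinuity, $d(V(\tau))\le B/\tau$ for $\tau\ge\tau_0$.

Conservation of mass gives $\|u_0\|_2=\|R\|_2$. The Pohozaev identity $K(R)=0$ gives $E(R)<0$. Hence $E(u_0)=\mathcal H(0)\le\mathcal H(t)=\lambda^2E(V)<0$ for large $t$.

\emph{Step 2: the phase.} Let $\Gamma=\partial_\omega R_\omega=\omega^{-1}(\frac1{p-1}R+\frac12y\cdot\nabla R)$ and $L_+=-\Delta+\omega-pR^{p-1}$. Then $L_+\Gamma=-R$ and $|\Gamma|\le C(1+|y|)R$. Also $\int R\Gamma>0$, because
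\begin{equation}\label{massR}
\|R_\omega\|_2^2=\omega^{\frac{2-\sigma}{p-1}}\|R_1\|_2^2.
\end{equation}
For large $\tau$, we can therefore write $\int V\Gamma=b(\tau)\e^{i\gamma(\tau)}$, with $b,\gamma$ real and $C^1$, and $b$ bounded below by a positive constant. The function $\eta=\e^{-i\gamma}V-R$ satisfies
\[
\|\eta\|_{H^1}\le C/\tau,\qquad b=\re\int(R+\eta)\Gamma,\qquad2\re\int\eta R=-\|\eta\|_2^2.
\]
By \eqref{resc},
\[
b\gamma'=\re\int\big(\Delta(R+\eta)+f(R+\eta)\big)\Gamma-\varepsilon\im\int\eta\,\Lambda\Gamma.
\]
The last term is $O(\tau^{-2})$. Distinguishing the cases $|\eta|\le R/2$ and $|\eta|>R/2$, we have
\[
|\re f(R+\eta)-R^p-pR^{p-1}\re\eta|\le CR^{p-2}|\eta|^2+C\mathbf 1_{\{p>2\}}|\eta|^p.
\]
Since $R^{p-2}\Gamma$ is bounded, this remainder also contributes $O(\tau^{-2})$. Hence
\[
b\gamma'=\omega b-\re\int\eta\,L_+\Gamma+O(\tau^{-2})=\omega b-\tfrac12\|\eta\|_2^2+O(\tau^{-2}).
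\]
Thus $\gamma'=\omega+O(\tau^{-2})$, and $\gamma=\omega\tau+\gamma_0+O(\tau^{-1})$. Multiplying $v$ by $\e^{-i\gamma_0}$, we obtain \eqref{conv}.

If $\theta=1$, then $v_{\rm app}$ corresponds to $\e^{i\omega\tau}\e^{i\varepsilon|y|^2/4}R$ in the variables $(\tau,y)$. We have $\|(\e^{i\varepsilon|y|^2/4}-1)R\|_2\le C\varepsilon$, and $1+\tau$ is comparable to $(1+t)^{1-2\beta}$. So \eqref{conj} follows from \eqref{conv}.\qed

\section{Proof of the sharp threshold}\label{S6}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\theta<1$, then $h$ decays faster than every power of $t$. If $\theta=1$, then $h=(1+t)^{-a(p-1)}$, and $a(p-1)\ge1-\frac\sigma2$ is equivalent to $p\ge\ps$. Thus \eqref{cond} implies \eqref{hdecay}, and Theorem \ref{thm:crit} applies.

Assume that \eqref{cond} fails, and let $m>0$. By \eqref{massR}, we can choose $\omega$ with $\|R_\omega\|_2=m$. Let $v$ be given by Theorem \ref{thm:sol}. For $\psi\in L^1\cap L^2$, \eqref{conv} and the dispersive estimate give
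\[
|(\e^{-it\Delta}v(t),\psi)|\le C\big(t\lambda(t)\big)^{-\frac N2}\|R_\omega\|_1\|\psi\|_1+\frac{C\|\psi\|_2}{1+\tau(t)}\longrightarrow0,
\]
since $t\lambda(t)\to\infty$. So $\e^{-it\Delta}v(t)$ tends weakly to $0$, while its norm equals $m$. It cannot converge in $L^2$.

Finally, $E(u_0)<0$ and the Gagliardo--Nirenberg inequality $\|\varphi\|_r^r\le C\|\varphi\|_2^{r-\sigma}\|\nabla\varphi\|_2^\sigma$ imply $\|\nabla u_0\|_2^{2-\sigma}\le Cm^{r-\sigma}$. Hence $\|u_0\|_{H^1}\to0$ as $m\to0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BT} C.~Bamri and S.~Tayachi, \emph{Global existence and scattering for nonlinear Schr\"odinger equations with time-dependent damping}, Commun. Pure Appl. Anal. 22 (2023).
\bibitem{BV} P.~B\'egout and A.~Vargas, \emph{Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation}, Trans. Amer. Math. Soc. 359 (2007), 5257--5282.
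\bibitem{Ca} R.~Carles, \emph{Nonlinear Schr\"odinger equations with repulsive harmonic potential and applications}, SIAM J. Math. Anal. 35 (2003), 823--843.
\bibitem{CK} R.~Carles and S.~Keraani, \emph{On the role of quadratic oscillations in nonlinear Schr\"odinger equations II. The $L^2$-critical case}, Trans. Amer. Math. Soc. 359 (2007), 33--62.
\bibitem{CS} P.~Constantin and J.-C.~Saut, \emph{Local smoothing properties of dispersive equations}, J. Amer. Math. Soc. 1 (1988), 413--439.
\bibitem{EKPV} L.~Escauriaza, C.~E.~Kenig, G.~Ponce and L.~Vega, \emph{Unique continuation for Schr\"odinger evolutions, with applications to profiles of concentration and traveling waves}, Comm. Math. Phys. 305 (2011), 487--512.
\bibitem{FH} R.~Froese and I.~Herbst, \emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys. 87 (1982), 429--447.
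\bibitem{GSS} M.~Grillakis, J.~Shatah and W.~Strauss, \emph{Stability theory of solitary waves in the presence of symmetry, I}, J. Funct. Anal. 74 (1987), 160--197.
\bibitem{HM0} M.~Hamouda and M.~Majdoub, \emph{Energy scattering for the unsteady damped nonlinear Schr\"odinger equation}, arXiv:2311.14980.
\bibitem{HM} M.~Hamouda and M.~Majdoub, \emph{Scattering thresholds for the NLS equation with polynomially decaying damping}, arXiv:2611.14403.
\bibitem{Inui} T.~Inui, \emph{Asymptotic behavior of the nonlinear damped Schr\"odinger equation}, Proc. Amer. Math. Soc. 147 (2019), 763--773.
\bibitem{IK} A.~D.~Ionescu and C.~E.~Kenig, \emph{$L^p$ Carleman inequalities and uniqueness of solutions of nonlinear Schr\"odinger equations}, Acta Math. 193 (2004), 193--239.
\bibitem{KM} C.~E.~Kenig and F.~Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006), 645--675.
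\bibitem{KPV} C.~E.~Kenig, G.~Ponce and L.~Vega, \emph{On unique continuation for nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. 56 (2003), 1247--1262.
\bibitem{Kw} M.~K.~Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.
\bibitem{LMR} S.~Le Coz, Y.~Martel and P.~Rapha\"el, \emph{Minimal mass blow up solutions for a double power nonlinear Schr\"odinger equation}, Rev. Mat. Iberoam. 32 (2016), 795--833.
\bibitem{Me} F.~Merle, \emph{Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity}, Comm. Math. Phys. 129 (1990), 223--240.
\bibitem{MV} F.~Merle and L.~Vega, \emph{Compactness at blow-up time for $L^2$ solutions of the critical nonlinear Schr\"odinger equation in 2D}, Int. Math. Res. Not. (1998), 399--425.
\bibitem{OT} T.~Ogawa and Y.~Tsutsumi, \emph{Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation}, J. Differential Equations 92 (1991), 317--330.
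\bibitem{RS} P.~Rapha\"el and J.~Szeftel, \emph{Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS}, J. Amer. Math. Soc. 24 (2011), 471--546.
\bibitem{SW} A.~Soffer and X.~Wu, \emph{On the existence of self-similar solutions for some nonlinear Schr\"odinger equations}, arXiv:2205.14765.
\bibitem{TVZ} T.~Tao, M.~Visan and X.~Zhang, \emph{Minimal-mass blowup solutions of the mass-critical NLS}, Forum Math. 20 (2008), 881--919.
\bibitem{We} M.~I.~Weinstein, \emph{Lyapunov stability of ground states of nonlinear dispersive evolution equations}, Comm. Pure Appl. Math. 39 (1986), 51--67.
\end{thebibliography}

\end{document}
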